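\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}

\begin{document}

\title{CONSTRAINING LONG-RANGE MODIFICATIONS OF GRAVITY WITH THE DOUBLE
NEUTRON STARS PSR J1930--1852 AND PSR J0737--3039A/B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use the periastron advance of PSR J1930--1852, a 45-day binary, to bound
the strength $\alpha$ of a Yukawa-like force of range $\lambda$ between two
neutron stars. For long ranges the ratio of the anomalous to the relativistic
precession is independent of the masses and grows as the square of the orbital
period. A crude mass range for a wide binary can therefore outweigh the very
accurate masses of the double pulsar. Assuming that both bodies are neutron
stars of $1.1$--$2.5\,M_\odot$, we find at $2\sigma$ that
$-8.4\times10^{-7}\le\alpha\le2.9\times10^{-7}$ for $\lambda=5\times10^{10}$~m
and $-1.9\times10^{-6}\le\alpha\le7.2\times10^{-7}$ for $\lambda=10^{11}$~m.
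For an attractive force these limits are 20 and 32 times tighter than the best
previous periastron limits, and the improvement begins at
$\lambda=1.2\times10^{10}$~m. We also bound the parameter $\kappa$ of Palatini
$f(R)$ gravity through the acceleration of the double pulsar relative to the
Sun. Provided that the tide of Galactic matter along the line of sight does
not exceed about ten times its expected size,
$|\kappa|\le0.8\times10^{-46}$~m$^{-2}$. This is twenty orders of magnitude
below the bound from the third Kepler law, and more than thirteen below the
one from the present periastron data of that system. For MOND we obtain no
competitive bound.
\end{abstract}

\section{Introduction}

The orientation of an eccentric orbit within its plane is given by the
longitude of periastron $\omega$. Pulsar timing measures its secular drift
without reference to a theory of gravity, in the form $k\equiv\dot\omega/n$,
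where $n=2\pi/P_{\rm b}$ and $P_{\rm b}$ is the orbital period. For total mass
$M$, eccentricity $e$ and relative semimajor axis $a=(GM/n^2)^{1/3}$, general
relativity predicts at leading order
\begin{equation}
k_{\rm GR}=\frac{3n^2a^2}{c^2(1-e^2)}
=\frac{3}{1-e^2}\left(\frac{GMn}{c^3}\right)^{2/3}. \label{kgr}
\end{equation}
An additional force changes $k$, and can be bounded as soon as something is
known about $M$ by other means.

Iorio and Ruggiero \cite{IR} tested the third Kepler law in the double pulsar
PSR J0737--3039A/B. They obtained $|\kappa|\le0.8\times10^{-26}$~m$^{-2}$ for
$f(R)$ gravity, and $|\alpha|\le5.5\times10^{-4}$ for a Yukawa force with
$\lambda\approx a$. The periastron has since proved more sensitive. It was
applied to the Yukawa force by Deng, Xie and Huang \cite{Deng} and, with the
16-year timing of the double pulsar \cite{Kra21}, by Liu and Tang \cite{LT},
whose work is the closest to ours. They examined six double neutron stars, all
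with $P_{\rm b}<0.5$~d, and found the double pulsar to be the most
constraining. Periastron bounds on a cosmological term, which is equivalent to
$\kappa$, are given in Refs.~\cite{JS,BWS}.

Here we improve on these limits by using longer baselines. For the Yukawa
force the baseline is the orbit of the wide double neutron star
PSR J1930--1852 \cite{Swi}. For $\kappa$ it is the distance from the Sun to
the double pulsar. The data are listed in Table~\ref{data}. The advantage of
wide orbits is well known for planets \cite{Tal}, for the cosmological term
\cite{JS} and for hypothetical pulsars around Sgr~A* \cite{Dong}. What is new,
to our knowledge, is that an existing wide double neutron star beats the
double pulsar although its masses have not been measured independently of
$\dot\omega$.

\begin{table}[ht]
\centering
\caption{Parameters of PSR J0737--3039A \cite{Kra21,Hu} and PSR J1930--1852
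\cite{Swi}. Errors are $1\sigma$, and are omitted where negligible for our
purposes. The mass function is $f=(m_{\rm c}\sin i)^3/M^2$, with $m_{\rm c}$
the companion's mass and $i$ the inclination. $M_\omega$ is the total mass
that general relativity infers from $\dot\omega$, and $Q$ is the ratio of the
measured gravitational-wave decay to the one predicted from $\dot\omega$ and
$\sin i$.}
\label{data}
\begin{tabular}{@{}lcc@{}}
\toprule
 & J0737--3039A & J1930--1852\\
\midrule
$P_{\rm b}$ (d) & 0.10225156 & 45.060001\\
$e$ & 0.0877770 & 0.3988634\\
$\dot\omega$ (deg yr$^{-1}$) & 16.899323(13) & 0.00078(4)\\
$f$ ($M_\odot$) & & 0.3469077\\
$\sin i$ & 0.999937(5) & \\
$M_\omega$, $m_{\rm c}$ ($M_\odot$) & 2.587052(11), 1.248866(7) & \\
observed $\dot P_{\rm b}$ & $-1.247920(78)\times10^{-12}$ & \\
$Q$ & 0.999963(63) & \\
proper motion $\mu$ (mas yr$^{-1}$) & 3.31(3) & \\
\bottomrule
\end{tabular}
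\end{table}

\section{Deviations from the relativistic periastron advance}

Let $k_X$ be the contribution of an additional force, and define
\begin{equation}
\epsilon\equiv\frac{k_X}{k_{\rm GR}},\qquad\text{so that}\qquad
k=k_{\rm GR}(M)\,(1+\epsilon). \label{eps}
\end{equation}
In this Section we find the values of $\epsilon$ allowed in each system.

The double pulsar provides the benchmark. As in Refs.~\cite{Kra21,LT}, its
masses are fixed by $\sin i$ and the orbital decay. With $\sin i$ known, the
mass function gives $X\equiv m_{\rm c}/M\propto M^{-1/3}$, while the
quadrupole formula gives $\dot P_{\rm b}\propto X(1-X)M^{5/3}$. For $X=0.4827$,
\begin{equation}
\frac{d\ln|\dot P_{\rm b}|}{d\ln M}=\frac53-\frac{1-2X}{3(1-X)}=1.644 .
\end{equation}
By Eq.~(\ref{eps}) the true mass is $M=M_\omega(1+\epsilon)^{-3/2}$. Hence
$Q-1=-2.47\,\epsilon$, and at $2\sigma$
\begin{equation}
-3.6\times10^{-5}\le\epsilon\le6.6\times10^{-5}
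\qquad\text{(J0737--3039).} \label{epsDP}
\end{equation}
This is a known result. The mass intervals in Table~II of Ref.~\cite{LT}
correspond to $-4.8\times10^{-5}\le\epsilon\le6.8\times10^{-5}$. We use the
slightly tighter Eq.~(\ref{epsDP}) in all comparisons.

For PSR J1930--1852 only $\dot\omega$ is measured. With $m\equiv M/M_\odot$,
$GM_\odot/c^3=4.925491\ \mu$s and $n=1.613894\times10^{-6}$~s$^{-1}$,
\begin{equation}
\left\{\begin{array}{l}
\dot\omega_{\rm GR}=4.1466\times10^{-4}\,m^{2/3}\ {\rm deg\ yr^{-1}},\\[4pt]
a=3.7073\times10^{10}\,m^{1/3}\ {\rm m}.
\end{array}\right. \label{scal}
\end{equation}
We assume that the pulsar and its companion are neutron stars with
\begin{equation}
1.1\,M_\odot\le m_{\rm p},\,m_{\rm c}\le2.5\,M_\odot. \label{prior}
\end{equation}
Since $\sin i\le1$, the mass function implies
$m_{\rm p}\le M-(fM^2)^{1/3}$. The right-hand side increases with $M$ for
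$M\ge f$, and equals $1.095\,M_\odot$ at $m=2.33$. Therefore
\begin{equation}
2.33\le m\le5.0. \label{mrange}
\end{equation}
To twice the error in $\dot\omega$ we add linearly an allowance of
$10^{-5}$~deg~yr$^{-1}$ for systematic effects, justified below. The intrinsic
advance then lies between $6.9\times10^{-4}$ and
$8.7\times10^{-4}$~deg~yr$^{-1}$, and Eqs.~(\ref{eps}) and (\ref{scal}) give
\begin{equation}
\epsilon_-(m)\equiv\frac{1.664}{m^{2/3}}-1\ \le\ \epsilon\ \le\
\frac{2.099}{m^{2/3}}-1\equiv\epsilon_+(m). \label{epsm}
\end{equation}
Over the range (\ref{mrange}),
\begin{equation}
-0.431\le\epsilon\le0.195\qquad\text{(J1930--1852).} \label{epsW}
\end{equation}

The inputs to Eq.~(\ref{epsW}) call for some comments.
\begin{itemize}
\item Ref.~\cite{Swi} also quotes $M_\omega=2.59(4)\,M_\odot$. That error is
five times smaller than the one propagated from the quoted $\dot\omega$. We
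use the larger error, which gives the weaker bound.

\item The companion is not seen as a pulsar. Its identification as a neutron
star rests on the eccentric orbit of a recycled pulsar, the large mass
function and the lack of an optical counterpart \cite{Swi}.

\item The interval (\ref{prior}) does not rely on a periastron measurement. It
contains the smallest mass expected from core collapse, about $1.17\,M_\odot$
\cite{Suwa}, and the upper limit on the maximum mass inferred from GW170817,
about $2.3\,M_\odot$ \cite{Rez}. We always take the worst case within it, so
no mass distribution is assumed.

\item Proper motion changes $\dot\omega$ by at most $\mu/\sin i$ \cite{Kop}.
The mass function and Eq.~(\ref{prior}) give $\sin i\ge0.66$, and
$\mu<10$~mas~yr$^{-1}$ \cite{Ding}, so this term is below
$4.3\times10^{-6}$~deg~yr$^{-1}$. Relative to $k_{\rm GR}$, spin--orbit terms
are at most of order $na/c\approx3\times10^{-4}$, and second post-Newtonian
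terms are of order $(na/c)^2$. Together they are below
$10^{-6}$~deg~yr$^{-1}$. The allowance covers all of these.
\end{itemize}

\section{Applications}

Each model below adds a small central potential $U(r)$, per unit reduced mass,
to the relative motion. The resulting precession is a classical problem (see,
e.g., Ref.~\cite{AM}), and we derive the form that we need. To first order in
$U$, the Lagrange equation for the periastron reads
\begin{equation}
k_X=-\frac{\sqrt{1-e^2}}{n^2a^2e}\,\frac{\partial\langle U\rangle}{\partial e},
\end{equation}
where the time average is over a Keplerian ellipse and $a$ is held fixed. In
terms of the eccentric anomaly $E$ we have $r=a(1-e\cos E)$ and
$n\,dt=(r/a)\,dE$. Setting $W(r)\equiv rU(r)$ gives
$\langle U\rangle=(2\pi a)^{-1}\int_0^{2\pi}W\,dE$. Differentiation and an
integration by parts yield
\begin{equation}
\frac{\partial\langle U\rangle}{\partial e}
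=-\frac1{2\pi}\int_0^{2\pi}W'\cos E\,dE
=\frac{ae}{2\pi}\int_0^{2\pi}W''\sin^2E\,dE ,
\end{equation}
and thus, for any $0<e<1$,
\begin{equation}
k_X=-\frac{\sqrt{1-e^2}}{2\pi n^2a}\int_0^{2\pi}W''(r)\sin^2E\,dE .
\label{master}
\end{equation}

\subsection{$f(R)$ gravity and the cosmological term}

The spherically symmetric vacuum solution of Palatini $f(R)$ gravity is the
Schwarzschild--de Sitter metric. The parameter $\kappa$ of Ref.~\cite{IR} is
related to its cosmological constant by $|\Lambda|=3|\kappa|$. Two free bodies
at separation $\boldsymbol r$ acquire the relative acceleration
\begin{equation}
\boldsymbol A=\tfrac13\Lambda c^2\,\boldsymbol r . \label{AL}
\end{equation}
Here $W''=-\Lambda c^2r$, and Eq.~(\ref{master}) returns the known expression
$k_X=\Lambda c^2\sqrt{1-e^2}/(2n^2)$. For the double pulsar
$k_{\rm GR}=1.314\times10^{-5}$, so Eq.~(\ref{epsDP}) gives
\begin{equation}
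|\Lambda|\le1.0\times10^{-32}\ {\rm m^{-2}}. \label{Lperi}
\end{equation}
This is what the periastron method of Refs.~\cite{JS,BWS} can now achieve with
this system.

If Eq.~(\ref{AL}) holds in interstellar space, it also acts between the Sun
and the binary. Their distance $d$ exceeds $a$ by more than ten orders of
magnitude. The changing Doppler factor then adds
$\dot P_{\rm b}^{\rm D}=P_{\rm b}\ddot d/c$ to the observed period derivative
\cite{DT}. This is the effect used to measure Galactic accelerations with
pulsars \cite{Cha,Mor}. If $\hat{\boldsymbol n}$ is the direction of the
pulsar, then $\ddot d=\hat{\boldsymbol n}\cdot\ddot{\boldsymbol r}+\mu^2d$, so
\begin{equation}
\frac{\Lambda c^2}{3}+T=\frac{c\,\dot P_{\rm b}^{\rm D}}{P_{\rm b}\,d}-\mu^2 .
\label{dop}
\end{equation}
Here $Td$ is the line-of-sight relative acceleration caused by Galactic matter.

Two intrinsic terms must be removed from the observed $\dot P_{\rm b}$
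\cite{Kra21}. They are the predicted gravitational-wave decay,
$-1.24783(1)\times10^{-12}$, and the effect of the spin-down mass loss of
pulsar A, $+3\times10^{-17}$. What remains is
\begin{equation}
\dot P_{\rm b}^{\rm D}=(-1.2\pm0.8)\times10^{-16}. \label{PD}
\end{equation}
The predicted decay uses $\dot\omega$, which itself depends on $\Lambda$. That
dependence shifts $\dot P_{\rm b}$ by
$2.47\,|\epsilon\dot P_{\rm b}|=2\times10^{16}\,{\rm m^2}\,|\Lambda|$. The
Doppler term is $P_{\rm b}cd|\Lambda|/3\approx2\times10^{31}\,{\rm m^2}\,|\Lambda|$,
so the shift is negligible.

With $d=735$~pc \cite{Kra21} and $\mu^2=2.6\times10^{-31}$~s$^{-2}$, the
right-hand side of Eq.~(\ref{dop}) is $(-4.4\pm1.2)\times10^{-31}$~s$^{-2}$.
The timing and interferometric distances, $465^{+134}_{-85}$~pc and
$770\pm70$~pc, are in some tension \cite{Kra21}. We therefore assume only
$d\ge300$~pc, and take Eq.~(\ref{PD}) at $2\sigma$. This gives
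\begin{equation}
\left|\frac{\Lambda c^2}{3}+T\right|\le1.3\times10^{-30}\ {\rm s^{-2}}.
\label{comb}
\end{equation}

It would be wrong to subtract the usual Galactic correction at this point.
That correction is calibrated on stellar motions, which already include any
effect of $\Lambda$. We instead assume that
\begin{equation}
|T|\le4\pi G\rho_0=5.7\times10^{-30}\ {\rm s^{-2}},\qquad
\rho_0=0.1\,M_\odot\,{\rm pc^{-3}}, \label{tide}
\end{equation}
where $\rho_0$ is approximately the density of stars and gas counted near the
Sun \cite{McK}. This is the size of the vertical tide of the disc, the largest
component of the local tidal field. The line of sight lies within $5^\circ$ of
the plane, and standard Galactic models give a value of $|T|$ about ten times
smaller. Some assumption of this kind is unavoidable, since uniform unseen
matter of density $\rho$ mimics $\Lambda=-4\pi G\rho/c^2$.

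Equations (\ref{comb}) and (\ref{tide}) imply
\begin{equation}
|\Lambda|\le2.4\times10^{-46}\ {\rm m^{-2}},\qquad
|\kappa|\le0.8\times10^{-46}\ {\rm m^{-2}}. \label{kappa}
\end{equation}
The gain is $10^{20}$ over Ref.~\cite{IR} and $4\times10^{13}$ over
Eq.~(\ref{Lperi}). For comparison, the wide binary PSR J1713+0747 gave
$8\times10^{-36}$~m$^{-2}$ \cite{JS}, and the planetary analyses of
Refs.~\cite{SJ,IRR} gave $10^{-42}$--$10^{-43}$~m$^{-2}$. The bound does not
improve on those from galaxy dynamics \cite{BDE}, and it remains six orders of
magnitude above the cosmological value.

\subsection{Yukawa-like force between neutron stars}

Let
\begin{equation}
U=-\alpha\,\frac{GM}{r}\exp\left(-\frac r\lambda\right),\qquad|\alpha|\ll1,
\end{equation}
so that $\alpha>0$ means attraction, as in Ref.~\cite{IR}. (Ref.~\cite{LT}
uses the opposite sign.) If the force couples equally to all matter, lunar and
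planetary ranging constrain it better than pulsars do \cite{Tal,Adel}. Pulsars
are needed when the charge is carried by neutron stars and not by ordinary
bodies, as for a force coupled to muons \cite{Dror,LT}. Accordingly, $\alpha$
denotes the strength for the two stars concerned. In comparing systems we take
it to be the same for both pairs.

Now $W''=-\alpha GM\lambda^{-2}\exp(-r/\lambda)$. With $\xi\equiv a/\lambda$,
Eq.~(\ref{master}) becomes
\begin{equation}
k_X=\tfrac12\,\alpha\,\xi^2\sqrt{1-e^2}\;F(\xi), \label{kY}
\end{equation}
where
\begin{equation}
F(\xi)=\frac1\pi\int_0^{2\pi}\exp[-\xi(1-e\cos E)]\sin^2E\,dE
=\exp(-\xi)\,\frac{2I_1(e\xi)}{e\xi}
\end{equation}
and $I_1$ is the modified Bessel function. Equation (\ref{kY}) is known
\cite{BC,Ior12}. The integral shows that $F$ decreases from $F(0)=1$. The
series $2I_1(z)/z=1+z^2/8+z^4/192+\dots$ has positive coefficients, so
\begin{equation}
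F(\xi)\ge\exp(-\xi),\qquad 0\le-\frac{d\ln F}{d\xi}\le1 . \label{Fprop}
\end{equation}

Both Eq.~(\ref{kY}) and Eq.~(\ref{kgr}) contain a factor $a^2$, which cancels
in their ratio:
\begin{equation}
\epsilon=\alpha\,\frac{L^2}{\lambda^2}\,F\!\left(\frac a\lambda\right),\qquad
L^2\equiv\frac{c^2(1-e^2)^{3/2}}{6n^2}. \label{key}
\end{equation}
The length $L$ depends only on Keplerian parameters:
\begin{equation}
L^2=\left\{\begin{array}{ll}
2.927\times10^{22}\ {\rm m^2}&\text{(J0737--3039)},\\[4pt]
4.435\times10^{27}\ {\rm m^2}&\text{(J1930--1852)}.
\end{array}\right.
\end{equation}
The wide system thus gains a factor $1.5\times10^5$ in $L^2$, while its upper
limit on $\epsilon$ is only $3\times10^3$ times weaker.

It remains to extremize $\alpha=(\lambda/L)^2\epsilon/F$ over the unknown mass
of PSR J1930--1852, subject to Eqs.~(\ref{mrange}) and (\ref{epsm}).

Suppose first that $\alpha>0$. Then $\epsilon_+(m)>0$, which requires
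$m<3.05$ and $a<5.4\times10^{10}$~m. Using $\epsilon_+\le0.195$,
$\xi\propto m^{1/3}$ and Eq.~(\ref{Fprop}), we obtain
\begin{equation}
\frac{d\ln(\epsilon_+/F)}{d\ln m}
\le-\frac23\left(1+\frac1{\epsilon_+}\right)+\frac\xi3
\le-4.08+\frac\xi3 .
\end{equation}
This is negative whenever $\lambda\ge5\times10^9$~m. The largest $\alpha$ is
then reached at $m=2.33$, where $a=a_1\equiv4.915\times10^{10}$~m.

Suppose next that $\alpha<0$. Then $-\epsilon_-(m)$ and $1/F$ are both
positive and increasing in $m$. The largest $|\alpha|$ is reached at $m=5$,
where $a=a_2\equiv6.34\times10^{10}$~m.

We arrive at our main result. For $\lambda\ge5\times10^9$~m, at the $2\sigma$
level and for all masses satisfying Eq.~(\ref{prior}),
\begin{equation}
\boxed{\;
-\frac{9.8\times10^{-7}}{F(a_2/\lambda)}\ \le\
\alpha\left(\frac{10^{11}\ {\rm m}}{\lambda}\right)^{2}\ \le\
\frac{4.4\times10^{-7}}{F(a_1/\lambda)}\;} \label{main}
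\end{equation}
with $e=0.39886$ in $F$. By Eq.~(\ref{Fprop}), the bound stays valid if
$1/F(\xi)$ is replaced by $\exp(\xi)$.

We have neglected relative corrections of order $\alpha$ to the third Kepler
law and to $k_{\rm GR}$. For $\lambda\gtrsim a$ they are smaller than the term
kept in Eq.~(\ref{key}) by a factor of order $(\lambda/L)^2$. Equation
(\ref{main}) therefore applies for $\lambda\ll L=6.7\times10^{13}$~m.

Table~\ref{res} compares this result with the double pulsar bound. The latter
follows from Eqs.~(\ref{epsDP}) and (\ref{key}) with $a=8.79\times10^8$~m, in
the same approximation as Ref.~\cite{LT}. The new bound is tighter for
$\lambda\ge1.2\times10^{10}$~m if the force is attractive, and for
$\lambda\ge2.4\times10^{10}$~m if it is repulsive.

\begin{table}[ht]
\centering
\caption{Allowed intervals of $\alpha$ at $2\sigma$, in units of $10^{-7}$.
Those for PSR J1930--1852 are rounded outwards. The gain is the ratio of the
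old limit to the new one before rounding.}
\label{res}
\begin{tabular}{@{}ccccc@{}}
\toprule
$\lambda$ (m) & J0737--3039 & J1930--1852 & gain, $\alpha>0$ & gain, $\alpha<0$\\
\midrule
$1\times10^{10}$ & $[-1.3,\ 2.5]$ & $[-27,\ 3.9]$  & 0.6 & 0.05\\
$2\times10^{10}$ & $[-5.1,\ 9.4]$ & $[-7.7,\ 1.9]$ & 5   & 0.7\\
$3\times10^{10}$ & $[-11,\ 21]$   & $[-6.7,\ 2.0]$ & 11  & 1.7\\
$5\times10^{10}$ & $[-31,\ 57]$   & $[-8.4,\ 2.9]$ & 20  & 3.7\\
$1\times10^{11}$ & $[-124,\ 227]$ & $[-19,\ 7.2]$  & 32  & 6.8\\
\bottomrule
\end{tabular}
\end{table}

We end the table at $10^{11}$~m because $\lambda$ then approaches the double
pulsar's own $L=1.7\times10^{11}$~m. Model-dependent terms of order $\alpha$
become important for that system, and it tests them to an accuracy of
$1.3\times10^{-4}$ \cite{Kra21}. At $\lambda=4\times10^{11}$~m,
Eq.~(\ref{main}) still gives $-1.9\times10^{-5}\le\alpha\le8.0\times10^{-6}$.

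The improvement is not sensitive to the exact limits in Eq.~(\ref{prior}).
Lowering the minimum mass to $0.8\,M_\odot$ gives $m\ge1.86$ and
$\epsilon\le0.39$, which costs a factor of two. With no assumption on the
masses at all, $M\ge f$ and $k>0$ give $-1<\epsilon\le3.3$. The resulting
limits on $\alpha F/\lambda^2$ are still three (attractive) and five
(repulsive) times tighter than those of the double pulsar.

Bounds from dipole radiation are complementary. They constrain the squared
difference of the two charge-to-mass ratios, whereas $\alpha$ is proportional
to their product. Moreover, a binary emits the mediator at its orbital
frequency only if $\lambda>c/n$, which is $4.2\times10^{11}$~m for a 2.45-hour
orbit. The inspiral GW170817 has no such restriction at these ranges, but it
needs a model for the charge asymmetry \cite{Dror}. Equation (\ref{main})
makes no assumption about radiation, and holds for equal ratios as well.

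As an example, consider a scalar coupled to muons. Liu and Tang \cite{LT}
found that the double pulsar periastron gives the leading limit down to a
mediator mass $\hbar/(\lambda c)\simeq10^{-17}$~eV$/c^2$. This corresponds to
$\lambda\simeq2\times10^{10}$~m and $\alpha\simeq10^{-6}$. Equation
(\ref{main}) stays below that strength up to $\lambda=1.2\times10^{11}$~m. For
equal muon fractions in the two systems, the same limit on the coupling thus
extends down to $1.6\times10^{-18}$~eV$/c^2$.

\subsection{MOND}

In the high-acceleration parametrization used in Ref.~\cite{IR}, the Newtonian
acceleration $A_{\rm N}$ is multiplied by $1+k_0(A_0/A_{\rm N})^q$, with
$A_0=1.2\times10^{-10}$~m~s$^{-2}$. Of the two cases considered there, $q=1$
has the larger effect. It gives $W''=2k_0A_0$, and Eq.~(\ref{master}) yields
\begin{equation}
k_X=-k_0\sqrt{1-e^2}\,\frac{A_0}{n^2a}.
\end{equation}
For the double pulsar $\epsilon=-2.05\times10^{-8}k_0$, so
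$k_0\le1.8\times10^3$. For PSR J1930--1852
$\epsilon=-8.0\times10^{-3}k_0/m$, so $k_0\le270$. Neither system reaches the
value $k_0=1$ of the simple interpolating function, and neither competes with
the planets \cite{SJ2}.

\section{Discussion and conclusions}

We have bounded the anomalous fraction of the periastron advance of
PSR J1930--1852 by $-0.431\le\epsilon\le0.195$, using the published timing
solution and a generous range of neutron-star masses. For a long-range Yukawa
force this fraction scales as $P_{\rm b}^2$, which leads to
Eq.~(\ref{main}). To our knowledge, it is the tightest limit on an attractive
force between neutron stars that is independent of their charge asymmetry, for
$\lambda$ between $1.2\times10^{10}$~m and about $4\times10^{11}$~m. At
$\lambda=10^{11}$~m it improves on the double pulsar by a factor of 32 for
attraction and about 7 for repulsion.

We do not improve the limit at shorter ranges. In particular, when $\lambda$
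equals the size of the double pulsar orbit, Eqs.~(\ref{epsDP}) and (\ref{key})
give $|\alpha|\le5\times10^{-9}$. This is five orders of magnitude below
Ref.~\cite{IR}, but it is essentially the result of Ref.~\cite{LT}.

For $f(R)$ gravity, the acceleration of the double pulsar relative to the Sun
gives $|\kappa|\le0.8\times10^{-46}$~m$^{-2}$, subject to
Eqs.~(\ref{AL}) and (\ref{tide}) holding along the line of sight. MOND remains
out of reach of both systems.

The timing solution of PSR J1930--1852 used here spans only 2.1 years, so
there is room for progress. A much more precise $\dot\omega$ with the same
central value would tighten the attractive limit by a factor of two to three.
A Shapiro-delay measurement of the total mass to 1\% would raise that factor
to about fifteen.

\end{document}
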